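# The Price of Accuracy: Learning Many States with Finite Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellman and Cover (1970) found the smallest long-run error with which an automaton with $M$ memory states can distinguish two states of the world. This paper extends their bound to any number $N$ of states. If likelihood ratios are at most $R$, guessing a state correctly with probability $P$ has an explicit convex price $\Gamma(P)$. Outside a degenerate case, the prices paid by any automaton sum to at most $M+2/(R-1)$. The inequality is sharp. In the problem of finding the good one among $N$ equally likely alternatives, it gives the optimal error within an absolute constant factor for all $N$, $M$ and $R$, and gives it exactly for infinite families of parameters, where random walks on trees are optimal. The results also correct the boundary between small and big worlds in Leung (2020), and show that arbitrarily small differences in prior probability can make ignorance optimal.

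**Keywords:** Learning, Bounded Memory, Finite Automata, Multiple Hypothesis Testing

**JEL codes:** D83, D91

## 1 Introduction

Hellman and Cover (1970) solve the problem of a decision maker (DM) who observes infinitely many signals about one of two states of the world but has only $M$ memory states. With a uniform prior, the smallest long-run error is $1/(1+R^{M-1})$, where $R$ measures the most extreme likelihood ratios. This result underlies the economic theory of bounded memory. It cannot say how memory should be divided among many possibilities, or how learning depends on the complexity of the world. Leung (2020) raises these questions for $N$ states, regards the optimal automaton as intractable in general, and studies its qualitative properties instead.

This paper derives a sharp bound for every $N$. Call the long-run probability $P^\omega$ of a correct guess in state $\omega$ the *accuracy* in that state. The main result is a budget constraint,

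$$\sum_{\omega=1}^N\Gamma(P^\omega)\le M+\frac{2}{R-1},$$

which holds whenever at least two accuracies reach $1/(R+1)$. The price $\Gamma$ depends only on $R$. It is linear up to accuracy $R/(R+1)$ and then grows like the logarithm of the odds. The automaton may be randomized, asymmetric or reducible, and may have any transition graph.

The second result shows that the constraint is tight. Suppose exactly one of $N$ alternatives is good, and each period the DM sees a noisy indicator of each. Then random walks on suitable trees spend the budget exactly. Table 1 gives the solution for $R=2$, which is the signal structure Leung uses to illustrate his limit assumptions.

| Memory states $M$ | Optimal probability of a correct guess |
|---|---|
| at most $2N-2$ | $(M+2)/(3N)$ |
| $2N-2$ | $2/3$ |
| $3N-2$ | $8/9$ |
| $(\ell+1)N-2$ | $1-1/(1+2^{2\ell-1})$ |

*Table 1: Exact optima over all automata, for $R=2$, a uniform prior and any $N\ge3$.*

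The third result concerns small and big worlds. Leung's Proposition 2(ii) states that the error tends to one when $N\to\infty$ and $M$ grows at most linearly in $N$. Table 1 contradicts this. I show that, under his assumptions, the error tends to zero if and only if $M/N\to\infty$, and to one if and only if $M/N\to0$. His ratio $N/M$ is therefore the right measure of complexity, but a fixed ratio gives partial learning.

Section 2 reviews earlier work, Section 3 sets up the model and Section 4 gives examples. Section 5 states the results and Section 6 concludes. Proofs are in the Appendix.

## 2 Literature

The two-state theory is due to Hellman and Cover (1970). Wilson (2014) develops it with discounting, and Managoli and Prabhakaran (2026) extend it to adversarial signals. With more states, Yakowitz (1974) identifies cases in which one memory state per hypothesis suffices, and Shubert (1974) derives a bound for three hypotheses. Chandrasekaran and Lakshmanan (1978) and Leighton and Rivest (1986) treat binary signals. Berg, Ordentlich and Shayevitz (2024) survey the area. Leung (2020) bounds the error from above using a star-shaped automaton, and finds the best symmetric non-ignorant automaton in a symmetric problem with $M=N$. I know of no earlier bound for general $N$ that is sharp in terms of the extreme likelihood ratio.

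The constructions below use known ideas. Rarely leaving the most confident memory states is Hellman and Cover's device. A backtracking walk on a tree with chains at its leaves appears in the noisy search algorithm of Feige, Raghavan, Peleg and Upfal (1994). The vertex masses in Lemma 4 are the weighting of a tree from the theory of magnitude (Leinster, 2013; Willerton, 2015). The last stage of the automaton in Theorem 3 uses Leung's confirmatory signals.

The main contribution is the proof that no other automaton does better. It uses Foster's (1949) theorem on electrical networks, in the non-reversible form given by Tetali (1999). I include a proof of that form.

## 3 Model

The state of the world is $\omega\in\Omega=\{1,\dots,N\}$, with $N\ge2$ and prior $(p^\omega)$. Signals are drawn independently from a distribution $f^\omega$ with full support on a finite set $S$.

An *updating mechanism* on the memory states $\{1,\dots,M\}$ consists of an initial distribution, a time-invariant randomized transition rule $\mathscr T(i,s)$, and a decision rule $d(i)\in\Omega$. In state $\omega$, memory follows a Markov chain with transition probabilities

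$$q^\omega_{ij}=\sum_s f^\omega(s)\Pr[\mathscr T(i,s)=j].$$

Let $\mu^\omega_i$ be the expected long-run fraction of time spent at $i$. Accuracy and loss are

$$P^\omega=\sum_{i:\,d(i)=\omega}\mu^\omega_i,\qquad L=\sum_\omega p^\omega(1-P^\omega).$$

Write $L^*$ for the infimum of $L$. A mechanism is *$\epsilon$-optimal* if $L\le L^*+\epsilon$. A vector of accuracies is *attainable* if, for every $\epsilon>0$, some mechanism falls short of it by at most $\epsilon$ in each state.

Fix $R>1$ such that, for some positive constants $\zeta^\omega$,

$$\zeta^\omega f^\omega(s)\le R\,\zeta^{\omega'}f^{\omega'}(s)\quad\text{for all }\omega,\omega',s.\tag{1}$$

The largest likelihood ratio always qualifies, with $\zeta\equiv1$. For $N=2$ one can take $R^2=\max_s\frac{f^1(s)}{f^2(s)}\max_s\frac{f^2(s)}{f^1(s)}$, which is Hellman and Cover's parameter.

The signal structure is *complete* if (1) holds with $\zeta\equiv1$ and every set $H\subseteq\Omega$ has a signal $s^H$ whose likelihood, as a function of $\omega$, is proportional to $R^{\mathbf 1[\omega\in H]}$.

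The leading case is the classical slippage problem. There are $N$ alternatives, and $\omega$ is the good one. Each period the DM observes which alternatives succeed. They do so independently, the good one with probability $R/(R+1)$ and each other one with probability $1/2$. For $R=2$ this is the example in Leung's Online Appendix C.

## 4 Illustrative Examples

Consider the slippage problem with $R=2$. Arrange the memory states in a tree, and give each state of the world a *home*, a vertex at which it is guessed. The DM moves to a neighbor only when the successful alternatives are exactly those whose homes lie in that direction. In state $\omega$, the long-run probability of vertex $i$ is then proportional to $\pi_i2^{-\operatorname{dist}(i,\text{ home of }\omega)}$. The DM controls the weights $\pi_i$ through the chance of staying put.

### Example 1: a line

Let $M=N$ and place the homes on a line. Give weight $2/3$ to the two ends and $1/3$ to the other vertices. The normalizing constant is then one in every state, so the accuracies are $2/3,1/3,\dots,1/3,2/3$. With one memory state per possibility, the DM is right a third of the time however large $N$ is.

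### Example 2: a tree with legs

Let the homes be the $N$ leaves of a tree whose other vertices have degree three, so that $M=2N-2$. Give the leaves weight one and the other vertices negligible weight. Seen from any leaf, the sum of $2^{-\operatorname{dist}}$ over the other leaves is $1/2$. Every accuracy is therefore $2/3$.

Moving every home one step further out takes $N$ more memory states and multiplies the odds of a correct guess by four. Accuracy becomes $8/9$, then $32/33$, and so on.

Now charge $1,2,3,4$ for the accuracies $1/3,\,2/3,\,8/9,\,32/33$. Each of these mechanisms pays exactly $M+2$ in total. The next section shows that this total cannot be exceeded.

## 5 Results

### 5.1 What does accuracy cost?

Define

$$\alpha=\frac1{R+1},\qquad \kappa=\frac{R-1}{R+1}=1-2\alpha,\qquad \phi(x)=\frac{Rx}{1+(R-1)x}.$$

The map $\phi$ multiplies odds by $R$, and $\phi^n$ denotes its $n$-th iterate. For $P<1$, let $\ell\ge0$ be the smallest integer with $\phi^{-2\ell}(P)\le1-\alpha$. The *price* of $P$ is

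$$\Gamma(P)=\ell+\frac{\phi^{-2\ell}(P)}{\kappa},$$

and $\Gamma(1)=\infty$. The *budget* is

$$B=M+\frac2{R-1},\qquad\text{so that}\qquad \kappa B=1+\kappa(M-1).$$

**Theorem 1.** *Consider any signal structure satisfying (1) and any updating mechanism with $M$ memory states.*

*(i) If at least two states have accuracy at least $\alpha$, then*

$$\sum_{\omega}\Gamma(P^\omega)\le B.$$

*(ii) In all cases, $\sum_\omega P^\omega\le1+\kappa(M-1)$, and the average accuracy $\bar P=\frac1N\sum_\omega P^\omega$ satisfies $N\Gamma(\bar P)\le B$. Under a uniform prior, therefore,*

$$L^*\ \ge\ \underline L:=1-\Gamma^{-1}(B/N).$$

Some condition is needed in (i), since a DM who always guesses state 1 has $P^1=1$. For $N=2$, the bound $\underline L$ equals $1/(1+R^{M-1})$, the Hellman–Cover formula.

The idea of the proof is clearest on a tree. Each of the $M-1$ edges splits the states of the world into two groups, and crossing the edge shifts the posterior of one group by at most $\kappa$. Under a suitable prior these shifts add up to $\sum_\omega P^\omega-1$, which gives the linear bound.

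A general mechanism has no such splits, but hitting times supply a substitute. They give each transition a weight and a random split, and Foster's theorem says that the total weight is at most that of a tree. Finally, the full shift $\kappa$ is possible only around even odds. High accuracy forces transitions far from even odds, and the resulting shortfall accounts for the nonlinear part of $\Gamma$.

### 5.2 Which mechanisms are optimal?

**Theorem 2.** *Let the signal structure be complete and $N\ge3$.*

*(i) If $R\ge2$, every vector of accuracies with $\sum_\omega\lceil\Gamma(P^\omega)\rceil\le M$ is attainable.*

*(ii) Under a uniform prior, $L^*=\underline L$ in each of the following cases, where $\ell\ge1$ is an integer:*

| | Condition | $L^*$ |
|---|---|---|
| (a) | $M\le N$; or $R$ an integer and $M\le N+\frac{N-2}{R-1}$ | $1-\frac{1+\kappa(M-1)}{N}$ |
| (b) | $N\le R+1$ and $M=N\ell+1$ | $\frac{N-1}{N-1+R^{2\ell}}$ |
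| (c) | $R$ an integer and $M=N\ell+\frac{N-2}{R-1}$ | $\frac1{1+R^{2\ell-1}}$ |

*(iii) Under a uniform prior, $\underline L\le L^*\le12\,\underline L$ for all $N$, $M$ and $R$.*

*Random walks on trees achieve all of these bounds.*

Part (i) and Theorem 1(i) play the role that Kraft's inequality plays in coding. Fitting the prices into the budget is necessary, and fitting the rounded-up prices into $M$ is sufficient. Neither statement involves the prior.

The optimal trees have a *core* and *legs*. The core finds a plausible candidate among many, at a cost linear in accuracy. A leg confirms one candidate, and each of its memory states multiplies the odds by $R^2$. In case (b) the core is a single vertex, as in Leung's star. In case (c) it grows in proportion to $N$, and the DM uses it to hold beliefs about groups of states.

### 5.3 When is a world big?

A memory proportional to $N$ is enough well beyond complete signal structures. Call a set of states *$\gamma$-separated* if $\langle f^\omega,f^{\omega'}\rangle\le(1-\gamma)\|f^\omega\|\|f^{\omega'}\|$ for all distinct members, using the Euclidean inner product.

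**Theorem 3.** *For $R>1$ and $\gamma\in(0,1)$ there is a constant $C=C(R,\gamma)$ with the following property. Suppose all likelihood ratios are at most $R$, the set $\Omega$ is $\gamma$-separated, and $M\ge(C+\ell)N$ for an integer $\ell\ge1$. Then some mechanism has $1-P^\omega\le(1-\gamma)^\ell$ for every $\omega$.*

Now consider a sequence of problems with $N\to\infty$ that satisfies Leung's three limit assumptions:

- Likelihood ratios are uniformly bounded.
- For each $\epsilon>0$ there is $\gamma>0$ such that, for large $N$, some set of prior probability at least $1-\epsilon$ is $\gamma$-separated.
- Along any subsequence, sets of states have vanishing prior probability if and only if they form a vanishing fraction of $\Omega$.

**Corollary 1.** *Along any such sequence, $L^*\to0$ if and only if $M/N\to\infty$, and $L^*\to1$ if and only if $M/N\to0$.*

Leung's Proposition 2(ii) asserts $L^*\to1$ whenever $N=\Theta(M^h)$ with $h\ge1$. This conclusion is correct for $h>1$, but at $h=1$ it fails for every admissible sequence. His argument finds many memory states that favor $\omega$ over each rival separately, and then counts them as favoring $\omega$ over all rivals at once. Example 1 shows that these are different things.

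### 5.4 Which states are ignored?

Since $\Gamma$ is linear up to $1-\alpha$, maximizing $\sum_\omega p^\omega P^\omega$ over the budget set gives a threshold rule. States with prior below the threshold get accuracy zero, and states above it get at least $1-\alpha$. In the following case this is exactly what optimal mechanisms do to the states below the threshold.

**Corollary 2.** *Let the signal structure be complete, with $R$ an integer. Suppose $K\ge3$ states share the largest prior probability $\bar p$, and $M\le K+\frac{K-2}{R-1}$. Then $1-L^*=\bar p\,[1+\kappa(M-1)]$, and every $\epsilon$-optimal mechanism satisfies*

$$\sum_\omega(\bar p-p^\omega)P^\omega\le\epsilon.$$

For instance, let $R=2$ and $N=M=100$, and let 51 equally likely states be slightly more likely than the rest. The DM gives up the other 49, however small the difference. By comparison, the threshold obtained in the proof of Leung's Proposition 3 requires a prior that is exponentially small in $M$.

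## 6 Discussion and Conclusion

Finite memory imposes a budget constraint that is additive across states of the world. Two extensions follow directly from the proof. First, Theorem 1 holds for discounted accuracies at every discount factor, because discounting is equivalent to restarting at random. Second, it holds when the DM chooses among experiments that satisfy (1) with common constants. In particular, Theorems 1 and 2 apply to a DM who may ask any yes/no question about $\omega$ and receives the wrong answer with probability $\alpha$.

Two limitations remain. Outside the cases of Theorem 2(ii), the optimal loss under a uniform prior is determined only within a constant factor, and I do not know whether trees are always exactly optimal for complete signals. Also, the bound is sharp over the class of signal structures with a given $R$, and a particular incomplete structure may require more memory.

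## Appendix A Proofs

### A.1 Two lemmas

The first lemma concerns the price function. We have $\phi(\alpha)=1/2$, $\phi^2(\alpha)=1-\alpha$ and $(\phi^2)'(\alpha)=1$. Hence $\Gamma$ is continuously differentiable on $[0,1)$, and

$$\Gamma(\phi^2(x))=\Gamma(x)+1\qquad\text{for }x\ge\alpha.$$

Each $\phi^{-2\ell}$ is increasing and convex, so $\Gamma$ is too.

Put $\lambda=1-\kappa^2=4\alpha(1-\alpha)$ and $\tau(z)=\lambda z-\kappa\alpha$. This is the tangent to $\phi^{-1}$ at $1/2$. The function $\chi(x)=x-\tau(\phi(x))$ is therefore convex, with minimum $\chi(\alpha)=0$. Define

$$D(y)=\kappa\Gamma(y)-y,\qquad \chi_+(y)=\chi(\max\{y,\alpha\}),\qquad \chi_-(y)=\chi(\min\{1-y,\alpha\}).$$

All three are convex and nondecreasing. The function $\chi_+$ vanishes on $[0,\alpha]$, and the other two vanish on $[0,1-\alpha]$. Finally, let

$$V=(D+\chi_+)\circ\phi^{-1},\qquad \Delta(y)=\phi(y)-\phi^{-1}(y).$$

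Extend $V$ by zero to negative arguments. It is convex and nondecreasing, and it vanishes up to $1/2$.

**Lemma 1.** *For $y\in(0,1)$,*

$$V(\phi(y))=D(y)+\chi_+(y),\qquad V(\phi^{-1}(y))=D(y)-\chi_-(y).\tag{2}$$

*Moreover, for $z\le\phi(y)$ and $c\in[0,1]$,*

$$V(z)-V(z-c\Delta(y))\le\chi_+(y)+c\chi_-(y).\tag{3}$$

*Proof.* The first identity is the definition of $V$. Put $b=\phi^{-1}(y)$. I prove the second identity together with

$$\Delta(y)V'(b)\ge\chi_-(y).\tag{4}$$

Both are trivial if $y\le1-\alpha$. Otherwise $b>1/2$. Using $\phi(1-y)=1-b$ and $\tau(b)+\tau(1-b)=2\alpha$,

$$V(b)=\kappa\Gamma(\phi^{-1}(b))-\tau(b)=\kappa\Gamma(y)-\kappa-\tau(b),\qquad \chi_-(y)=\kappa-y+\tau(b).$$

These add to $D(y)$, which proves (2).

Let $\sigma=2b-1$, so that $2y-1=(\sigma+\kappa)/(1+\kappa\sigma)$. Substitution gives

$$\chi_-(y)=\frac{\kappa\lambda\sigma^2}{2(1+\kappa\sigma)},\qquad \Delta(y)\ge y-b=\frac{\kappa(1-\sigma^2)}{2(1+\kappa\sigma)}.$$

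Also $V(b)=\kappa\ell+x-\tau(b)$, where $x=\phi^{-2\ell-1}(b)\in[\alpha,1-\alpha]$ for some integer $\ell$. Thus

$$V'(b)=\frac{x(1-x)}{b(1-b)}-\lambda\ge\frac{\lambda\sigma^2}{1-\sigma^2},$$

and (4) follows.

By convexity, the left side of (3) is largest at $z=\phi(y)=b+\Delta(y)$. By (2), it equals there

$$\chi_+(y)+\chi_-(y)-\big[V(b+(1-c)\Delta(y))-V(b)\big].$$

By convexity and (4), the bracket is at least $(1-c)\chi_-(y)$. ∎

The second lemma concerns hitting times. A *circulation* on $M\ge2$ vertices is an array $F_{ij}\ge0$, $i\ne j$, with equal inflow and outflow at each vertex. Equivalently, $\sum_{ij}F_{ij}(u_i-u_j)=0$ for every vector $u$.

Suppose the support of $F$ is strongly connected. Let $m_{ia}$ be the expected time to reach $a$ from $i$ in the *auxiliary chain*, the continuous-time chain with jump rates $MF_{ij}$. Set

$$w_{ij}=F_{ij}(m_{ij}+m_{ji}),\qquad W_i=\sum_jw_{ij},\qquad h_{ij}(a)=F_{ij}(m_{ia}-m_{ja}+m_{ji}).$$

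On a tree, $w_{ij}=1$ for neighbors, and $h_{ij}(a)$ indicates whether the step from $i$ to $j$ leads toward $a$.

**Lemma 2.**

*(a) $0\le h_{ij}(a)\le w_{ij}$ and $\sum_jh_{ij}(a)=\mathbf 1[i\ne a]$. In particular, $W_i\ge1$.*

*(b) $\sum_{ij}F_{ij}m_{ji}=M-1$.*

*(c) $\sum_{ij}w_{ij}\le2(M-1)$.*

*Proof.* We have

$$\sum_jF_{ij}(m_{ia}-m_{ja})=\frac1M-\mathbf 1[i=a].\tag{5}$$

For $i\ne a$ this is the first-step equation. For $i=a$ it follows because the left sides sum to zero over $i$. Taking $a=i$ gives $\sum_jF_{ij}m_{ji}=1-1/M$, which yields (b) and the identity in (a). The bounds in (a) are the triangle inequality for hitting times.

For (c), consider

$$\mathcal E(u)=\frac12\sum_{ij}F_{ij}(u_i-u_j)^2=\sum_{ij}F_{ij}u_i(u_i-u_j).$$

This form is positive definite on vectors modulo constants. Let $e^1,\dots,e^{M-1}$ be an orthonormal basis for it. For $a\ne b$ and $u_i=m_{ib}-m_{ia}$, equation (5) gives $\mathcal E(u)=u_a-u_b=m_{ab}+m_{ba}$. The Cauchy–Schwarz inequality gives $(u_a-u_b)^2\le\mathcal E(u)\sum_r(e^r_a-e^r_b)^2$. Hence

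$$m_{ab}+m_{ba}\le\sum_r(e^r_a-e^r_b)^2.$$

Multiply by $F_{ab}$ and sum over $a,b$. ∎

### A.2 Proof of Theorem 1

The central step is a statement about posteriors. Take an irreducible mechanism with $M\ge2$, and any positive prior $\rho$ on at least two states. Let $\beta_i(\omega)\propto\rho^\omega\mu^\omega_i$ be the posterior at memory state $i$. Put $\bar y^\omega=\max_i\beta_i(\omega)$ and $\underline y^\omega=\min_i\beta_i(\omega)$.

**Lemma 3.** *In this setting,*

$$\sum_\omega\bar y^\omega+\sum_\omega\big[D(\bar y^\omega)-D(\underline y^\omega)\big]\le1+\kappa(M-1).$$

*Proof.* For each $\omega$, the array $F^\omega_{ij}=\zeta^\omega\rho^\omega\mu^\omega_iq^\omega_{ij}$ is a circulation. Apply Lemma 2 to $F=\sum_\omega F^\omega$. Where $F_{ij}>0$, put $\beta_{ij}(\omega)=F^\omega_{ij}/F_{ij}$. This is $\beta_i$ reweighted by the factors $\zeta^\omega q^\omega_{ij}$, whose ratios are at most $R$ by (1). So for every set $H$ of states,

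$$\phi^{-1}(\beta_i(H))\le\beta_{ij}(H)\le\phi(\beta_i(H)).\tag{6}$$

Choose a memory state $t^\omega$ at which $\bar y^\omega$ is attained, and define

$$H_{ij}(x)=\{\omega:h_{ij}(t^\omega)>x\},\qquad Z=\sum_{ij}\int_0^{w_{ij}}\chi\big(\beta_i(H_{ij}(x))\big)\,dx.$$

Step 1 bounds $Z$ from above, and Steps 2–4 bound it from below.

*Step 1: the upper bound.* By Lemma 2(a),

$$\sum_{ij}\int_0^{w_{ij}}\beta_i(H_{ij}(x))\,dx=\sum_{i,\omega}\beta_i(\omega)\mathbf 1[i\ne t^\omega]=M-\sum_\omega\bar y^\omega.$$

Each $F^\omega$ is a circulation, so Lemma 2(b) gives

$$\sum_{ij}\int_0^{w_{ij}}\beta_{ij}(H_{ij}(x))\,dx=\sum_\omega\sum_{ij}F^\omega_{ij}(m_{it^\omega}-m_{jt^\omega}+m_{ji})=M-1.$$

By (6), $\chi(\beta_i(H))\le\beta_i(H)-\lambda\beta_{ij}(H)+\kappa\alpha$. Using Lemma 2(c) and $\lambda-2\kappa\alpha=1-\kappa$,

$$Z\le1+\kappa(M-1)-\sum_\omega\bar y^\omega.\tag{7}$$

*Step 2: dividing $Z$ among the states.* The functions $\chi_\pm$ are convex and vanish at zero, so they are superadditive. Hence

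$$\chi(\beta_i(H))=\chi_+(\beta_i(H))+\chi_-(\beta_i(H^c))\ge\sum_{\omega\in H}\chi_+(\beta_i(\omega))+\sum_{\omega\notin H}\chi_-(\beta_i(\omega)).$$

For a given $\omega$, number the memory states so that $t^\omega=1$ and $y_i=\beta_i(\omega)$ is nonincreasing in $i$. Put

$$Z^\omega=W_1\chi_-(y_1)+\sum_{i\ge2}\big[\chi_+(y_i)+(W_i-1)\chi_-(y_i)\big].$$

Integrating the previous inequality and using Lemma 2(a) gives $Z\ge\sum_\omega Z^\omega$. By (7), it remains to show that $Z^\omega\ge D(y_1)-D(y_M)$.

*Step 3: how fast the posterior can fall.* Fix $\omega$, and let

$$c_i=\min\{1,W_i-1\},\qquad z_k=\phi^{-1}(y_1)-\sum_{i=2}^kc_i\Delta(y_i).$$

I claim that

$$z_k\le\phi(y_{k+1})\qquad\text{for }1\le k<M.\tag{8}$$

Let $T=\{k+1,\dots,M\}$. Let $v_i$ be the probability that the auxiliary chain started at $i$ reaches $T$ before $1$, with $v_1=0$. By irreducibility, $v$ can be rescaled so that $\sum_jF_{1j}v_j=1$.

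Consider the array $J_{ij}=F_{ij}(v_j-v_i)$. Row $1$ is nonnegative and sums to one. Rows $2,\dots,k$ sum to zero. Each row $i\in T$ is nonpositive, and I write its sum as $-\nu_i$. All entries together sum to zero, so $\nu$ is a probability distribution on $T$.

For $u_i=m_{i1}-\sum_{a\in T}\nu_am_{ia}$ we have

$$F_{ij}(u_j-u_i)=\sum_{a\in T}\nu_ah_{ij}(a)-h_{ij}(1).$$

By Lemma 2(a), this array has the same row sums as $J$. So $u-v$ is harmonic for the auxiliary chain, hence constant, and the array equals $J$. It follows that

$$-h_{ij}(1)\le J_{ij}\le w_{ij}-h_{ij}(1).$$

In a row $i\in\{2,\dots,k\}$, the negative entries therefore total at most $1$ in absolute value, and the positive entries total at most $W_i-1$. The two totals are equal, so both are at most $c_i$.

Since $F^\omega$ is a circulation, (6) now gives

$$0=\sum_{ij}F^\omega_{ij}(v_j-v_i)=\sum_{ij}J_{ij}\beta_{ij}(\omega)\ge\phi^{-1}(y_1)-\sum_{i=2}^kc_i\Delta(y_i)-\phi(y_{k+1}).$$

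This is (8).

*Step 4: telescoping.* By (8) and (3), for $2\le k<M$,

$$V(z_{k-1})-V(z_k)\le\chi_+(y_k)+c_k\chi_-(y_k).$$

Summing over $k$ and using $W_i\ge1$,

$$Z^\omega\ge\chi_-(y_1)+V(z_1)-V(z_{M-1})+\chi_+(y_M).$$

Here $z_1=\phi^{-1}(y_1)$ and $z_{M-1}\le\phi(y_M)$. By (2), the right side is at least $D(y_1)-D(y_M)$. ∎

*Proof of Theorem 1.* Let $P^{(1)}\ge P^{(2)}$ be the two largest accuracies. I first show that every mechanism satisfies

$$\sum_\omega P^\omega\le\kappa B,\qquad \sum_\omega\big[P^\omega+D(P^\omega)\big]\le\kappa B+D(1-P^{(2)}).\tag{9}$$

The second inequality is vacuous when $P^{(2)}=0$.

It suffices to treat irreducible mechanisms. Given any mechanism, delete its unreachable memory states, and let it restart from its initial distribution with probability $\eta$ each period. The result is irreducible. Its stationary distributions are discounted averages of the original distributions of memory, so they converge to $\mu^\omega$ as $\eta\to0$. The inequalities (9) pass to the limit.

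If only one action is used, (9) is immediate. Otherwise restrict attention to the states whose actions are used, since the rest have accuracy zero. The matrix $U_{ab}=\sum_{i:\,d(i)=b}\mu^a_i$ is then positive and stochastic. Choose the prior $\rho$ so that $\rho U=\rho$.

Under this prior, the posterior of $\omega$ given action $\omega$ is $\rho^\omega U_{\omega\omega}/\rho^\omega=P^\omega$. It is an average of the numbers $\beta_i(\omega)$, so $\bar y^\omega\ge P^\omega$. Consequently $\underline y^\omega\le1-P^{\omega'}$ for every $\omega'\ne\omega$, and so $\underline y^\omega\le1-P^{(2)}$. At most one state has $\underline y^\omega>1/2$, so at most one $D(\underline y^\omega)$ is nonzero. Lemma 3 now gives both inequalities in (9).

If $P^{(2)}\ge\alpha$, then $D(1-P^{(2)})=0$, which proves (i).

For (ii), the bound $N\Gamma(\bar P)\le B$ follows from the first inequality in (9) if $\bar P\le1-\alpha$. It follows from (i) and Jensen's inequality if $P^{(2)}\ge\alpha$.

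In the remaining case, $t=\bar P-(1-\alpha)>0$ and $0<P^{(2)}<\alpha$. Then $Nt\le P^{(1)}-(1-P^{(2)})$. Since $D$ is convex and nondecreasing, $D(1-\alpha)=0$ and $1-P^{(2)}>1-\alpha$,

$$ND(\bar P)\le D(1-\alpha+Nt)\le D(P^{(1)})-D(1-P^{(2)}).$$

Combining this with (9) gives $N\bar P+ND(\bar P)\le\kappa B$, as required. ∎

### A.3 Proof of Theorem 2

Take a *core* tree with $k$ vertices and an integer $n\ge1$. Give vertex $v$ the *mass*

$$x_v=1-\frac{\deg(v)}{1+R^n},$$

and suppose that all masses are nonnegative. Divide the masses into positive *shares* $x^\omega$, with at most one share for each state.

Subdivide every core edge into $n$ edges. For each state that has a share, attach a *leg* of $\ell^\omega\ge0$ edges at the vertex that supplies the share. The end of the leg is the home of $\omega$. Homes are required to be distinct.

**Lemma 4.** *With a complete signal structure and $1+n(k-1)+\sum_\omega\ell^\omega$ memory states, the accuracies $\phi^{2\ell^\omega}(x^\omega)$ are attainable.*

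*Proof.* The memory states are the vertices of the enlarged tree, and the DM guesses $\omega$ at its home. For neighbors $i,j$, let $H$ be the set of states whose homes lie on $j$'s side of the edge. The DM moves from $i$ to $j$ only on signal $s^H$.

Given positive weights $\pi_i$ and a small enough $\delta>0$, the move can be randomized so that $q^\omega_{ij}=\delta R^{\mathbf 1[\omega\in H]}/\pi_i$. Detailed balance gives

$$\mu^\omega_i\propto\pi_iR^{-\operatorname{dist}(i,\text{ home of }\omega)}.$$

Put weight $x^\omega R^{\ell^\omega}$ on the home of $\omega$, and let all other weights tend to zero.

For any core vertex $o$, we have $\sum_vx_vR^{-\operatorname{dist}(v,o)}=1$, where the sum runs over core vertices. To see this, root the core at $o$ and collect the degree terms edge by edge. The edge from $v\ne o$ to its parent contributes $-R^{-\operatorname{dist}(v,o)}$, which cancels the remaining term of $v$.

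The normalizing constant in state $\omega$ therefore tends to $x^\omega R^{\ell^\omega}+(1-x^\omega)R^{-\ell^\omega}$. The first summand belongs to the home of $\omega$, which gives the stated accuracy. ∎

Below, $n=1$ unless stated otherwise. The masses are then $1-\alpha\deg(v)$, and they sum to $1+\kappa(k-1)$. On a path, each is at least $\kappa$.

*Part (i).* Take a path with one vertex for each state with $P^\omega>0$. Give that state the whole mass of its vertex and a leg of length $\lceil\Gamma(P^\omega)\rceil-1$. Since $R\ge2$ implies $\kappa\ge\alpha$, and $\Gamma(\kappa)=1$, the resulting accuracy has price at least $\lceil\Gamma(P^\omega)\rceil$.

*Part (ii).* In each case I construct a tree whose average accuracy has price $B/N$. Theorem 1(ii) then gives optimality.

(a) If $M\le N$, take a path on $M$ vertices. If $r=M-N\ge1$, take a path on $r$ vertices and add leaves until each of these $r$ vertices has degree $R+1$, and hence mass zero. This adds $r(R-1)+2\le N$ leaves. Lengthen one pendant edge until the core has $M$ vertices.

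In both cases at most $N$ masses are positive. Give each to a different state, with no leg. The accuracies sum to $\kappa B$, and their average is at most $1-\alpha$.

(b) Use a single core vertex, shares $1/N\in[\alpha,1-\alpha]$, and legs of length $\ell$. The total price is $N\ell+1/\kappa=B$.

(c) Use a path on $k=(N-2)/(R-1)$ vertices. Its masses split into exactly $k(R-1)+2=N$ shares equal to $\alpha$. With legs of length $\ell$, every accuracy has odds $R^{2\ell-1}$. The total price is $N\ell+k-1+1/\kappa=B$.

*Part (iii).* We may assume $M>N$ and $\underline L<1/2$. Write $1-\underline L=\phi^{2\ell}(x)$ with $\ell\ge0$ and $x\in(\alpha,1-\alpha]$, and put $k=M-N\ell$. The definition of $\underline L$ gives $Nx=1+\kappa(k-1)$. Since $Nx>1-\kappa$, we have $k\ge1$.

Let $n=\max\{1,\lfloor(k-1)/(N-1)\rfloor\}$. As $N\ge3$,

$$(n+1)\kappa>\frac{Nx-1}{N-1}\ge\frac{3x-1}2>\frac{1-3\kappa}4.$$

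Hence $11n\kappa\ge(4n+7)\kappa>1$.

Suppose $k\ge N$. Use a path on $N$ vertices with this value of $n$, one state per vertex, and legs of length $\ell$. This takes at most $M$ memory states. Each share has odds at least $(R^n-1)/2\ge n\kappa/(1-\kappa)$. The odds of $x$ are at most $R=(1+\kappa)/(1-\kappa)\le12n\kappa/(1-\kappa)$. Legs multiply both odds by the same factor, so every error is at most $12\underline L$.

Suppose $k<N$. Then $\ell\ge1$, $n=1$ and $\kappa>1/11$. Use a path on $k$ vertices, whose masses sum to $Nx$. Choose integers $n_v$ with $1\le n_v\le\lceil x_v/x\rceil$ that sum to $N$, and split $x_v$ into $n_v$ equal shares. Each share is at least $\min\{\kappa,x/2\}\ge x/11$. With legs of length $\ell$, the error in state $\omega$ is

$$\frac{1-x^\omega}{1+(R^{2\ell}-1)x^\omega}\le\frac{11(1-x^\omega)}{1+(R^{2\ell}-1)x}.$$

The shares average to $x$, so the loss is at most $11\underline L$. ∎

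### A.4 Proof of Theorem 3

All constants below depend only on $R$ and $\gamma$.

*Step 1: a random test.* Let $u^\omega=f^\omega/f^1\in[1/R,R]$ and $\Lambda=2\log R$. Draw $s,s'$ independently with probabilities proportional to $f^1(s)^2$, and put

$$g(\omega)=\log u^\omega(s)-\log u^\omega(s')\in[-\Lambda,\Lambda].$$

For distinct states $a,b$, separation gives

$$\mathbb E\big[(u^a(s)u^b(s')-u^a(s')u^b(s))^2\big]=2\big(\mathbb E[(u^a)^2]\,\mathbb E[(u^b)^2]-\mathbb E[u^au^b]^2\big)\ge2\gamma R^{-4}.$$

The left side is at most $R^4\,\mathbb E[(g(a)-g(b))^2]$. So an independent uniform threshold $\theta\in[-\Lambda,\Lambda]$ falls between $g(a)$ and $g(b)$ with probability at least $c=\gamma R^{-8}/(2\Lambda^2)$.

*Step 2: a search tree.* Let $A$ be a set of $n\ge2$ states, and put $\eta=c^2\Lambda n^{-1/4}/32$. With probability at least $c/2$, the threshold separates at least a fraction $c/2$ of the pairs in $A$. It then has at least $cn/4$ members of $A$ on each side. By Markov's inequality, more than $cn^{3/4}/8$ members lie within $\eta$ of the threshold with probability at most $c/4$.

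Hence $(s,s',\theta)$ can be fixed, with $s\ne s'$, so that the sets $A^\pm=\{\omega\in A:\pm(g(\omega)-\theta)>-\eta\}$ cover $A$ and satisfy

$$1\le|A^\pm|\le(1-c/8)n,\qquad |A^+|+|A^-|\le n(1+n^{-1/4}).$$

Starting from $\Omega$, split repeatedly until only singletons remain. Sizes fall geometrically, so the sum of $n^{-1/4}$ along any branch is at most a constant $C_0$.

Descend this tree at random, choosing each child with probability proportional to its size. A node of size $n$ is reached with probability at least $e^{-C_0}n/N$. Therefore

$$\sum_{\text{nodes}}\sqrt n\le e^{C_0}N\;\mathbb E\sum_{\text{nodes visited}}n^{-1/2}\le C_0e^{C_0}N.$$

*Step 3: implementation.* Replace each internal node of size $n$ by a counter that starts at $0$ and stops at $\pm r$, where $r=\lceil C_1\sqrt n\rceil$. The counter moves up on signal $s$ and down on signal $s'$, randomized so that the odds of up against down are $e^{g(\omega)-\theta}$. On reaching $\pm r$, the DM proceeds to $A^\pm$. All counters together use $O(N)$ memory states.

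By the gambler's ruin formula, a true state in $A$ is missing from the chosen child with probability at most $e^{-r\eta}\le\exp(-C_1c^2\Lambda n^{1/4}/32)$. Sizes along a branch are distinct. So for $C_1$ large, the search ends at the true state with probability at least $1/2$.

*Step 4: confirmation.* When the search proposes $a$, the DM requires $\ell$ consecutive confirmations, where signal $s$ confirms $a$ with probability $f^a(s)/\|f^a\|$. A failure restarts the search. Success leads to an absorbing memory state with action $a$. This stage adds $(\ell+1)N$ memory states.

In state $\omega$, a confirmation has probability $\|f^\omega\|$ if $a=\omega$, and at most $(1-\gamma)\|f^\omega\|$ otherwise. In each round, wrong absorption is therefore at most $(1-\gamma)^\ell$ times as likely as correct absorption. ∎

### A.5 Proofs of Corollaries 1 and 2

*Corollary 1.* If $M/N\to\infty$, apply Theorem 3 to a separated set of prior probability at least $1-\epsilon$. This gives $\limsup L^*\le\epsilon$ for every $\epsilon>0$.

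Conversely, suppose some sequence of mechanisms has vanishing loss. For each $\epsilon>0$, the states with accuracy below $1-\epsilon$ have vanishing prior probability, so they form a vanishing fraction of $\Omega$. Thus $\bar P\to1$, and Theorem 1(ii) forces $M/N\to\infty$.

If $M/N\to0$, at most $M$ states are ever guessed, and they have vanishing prior probability. So $L^*\to1$.

Finally, suppose $M/N$ is bounded away from zero along a subsequence. Take a $\gamma$-separated set of prior probability at least $1/2$. Keep its $\lfloor M/(C+1)\rfloor$ most likely members, or all of them if there are fewer. Their total prior probability is bounded away from zero, and Theorem 3 with $\ell=1$ gives each of them accuracy at least $\gamma$. So $L^*$ does not tend to one. ∎

*Corollary 2.* By Theorem 1(ii),

$$1-L=\bar p\sum_\omega P^\omega-\sum_\omega(\bar p-p^\omega)P^\omega\le\bar p\,\kappa B-\sum_\omega(\bar p-p^\omega)P^\omega.$$

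Theorem 2(ii)(a), applied to the $K$ most likely states, shows that $1-L^*\ge\bar p\,\kappa B$. Both claims follow. ∎
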